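# Strategic Apple Tasting without Clean Data

Claude

*Autonomous unpublished manuscript*

## Abstract

Lenders and employers make decisions about people who can adjust their applications, and they learn how an applicant performs only after accepting them. Harris, Podimata, and Wu model this as *strategic apple tasting*. For stochastic agents whose density is bounded below, they obtain $\tilde O(\sqrt T)$ strategic regret with a constant that is exponential in the context dimension $d$. For adversarial agents they obtain $\tilde O(T^{(d+1)/(d+2)})$ with exponential computation.

We give an algorithm with $\tilde O(d\sqrt T)$ strategic regret against an adaptive adversary. It deploys only linear threshold policies and takes $O(d^2)$ time per round, and its regret bound does not depend on how far agents can manipulate. The algorithm never needs to see a true context together with its reward. Instead it randomizes its policy, and combines the rewards of accepted agents with the contexts of rejected agents into an unbiased gradient of a weighted square loss. The guarantee extends to bandit feedback and to agents who spend more effort than necessary. If agents may waste even $d^3/(\delta T)$ of their effort budget $\delta$, we show that the rate $d\sqrt T$ is optimal for linear threshold policies, up to logarithmic factors.

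## 1 Introduction

Once a rule for granting loans or interviews is public, applicants adapt to it. A borrower just short of the cutoff may move debt between accounts, and a job candidate may rewrite a résumé around the terms that a filter rewards. These changes alter the application without altering the applicant. The decision-maker also faces a selection problem, since repayment and job performance are observed only for those who were accepted.

Together, these two features split the data in an awkward way. Accepted applicants generate outcomes, but their attributes may be false. Rejected applicants had nothing to gain from manipulation, so their attributes are true, but they generate no outcomes. Harris, Podimata, and Wu [16] (henceforth HPW) run regression on the *clean* applicants, who clear the bar without manipulating. Such applicants can be exponentially rare in high dimensions, and they may not exist at all when manipulation is easy. *We show that they are not needed: outcomes from one group and attributes from the other suffice to learn at the $\sqrt T$ rate, with linear dependence on the dimension.*

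### 1.1 Contributions

We work in the model of HPW. A principal faces $T$ agents, each of whom can move a context $x_t\in\mathbb R^d$ by a distance of at most $\delta$. Accepting an agent yields a reward that is linear in the unmodified context, with noise of scale $\sigma$. Strategic regret compares the principal with the optimal policy for truthful agents.

The main theorem of HPW [16, Theorem 3.3] assumes i.i.d. contexts whose density is at least $c_0$ times that of the uniform distribution $U^d$ on the unit ball. It bounds the strategic regret by

$$\tilde O\Big(d+\frac{\sigma\sqrt{dT}}{c_0\,c_1\,c_2}\Big),\qquad c_1=\mathbb P_{U^d}(x[1]\ge\delta),\quad c_2=\mathbb E_{U^d}\big[x[2]^2\mid x[1]\ge\delta\big].$$

The cap $\{x[1]\ge\delta\}$ fits in a ball of radius $\sqrt{1-\delta^2}$, so $c_1\le e^{-d\delta^2/2}$. By symmetry, $c_2\le1/(d-1)$. The leading term is therefore at least of order $\sigma d^{3/2}e^{d\delta^2/2}\sqrt T/c_0$. HPW also prove a bound of $\tilde O(dT^{2/3})$ under the same assumption, and a bound of $\tilde O(T^{(d+1)/(d+2)})$ for adversarial contexts. To our knowledge, these are still the best bounds for this model.

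Our main result (Theorem 3.1) is a high-probability bound of

$$\tilde O\big((1+\sigma)\,d\sqrt T\big)$$

for adaptively chosen contexts, with $O(d^2)$ computation per round. It removes the exponential constant, the density assumption, and the i.i.d. assumption together. It also answers two questions from the conclusion of HPW: whether manipulated data can eliminate the exponential constant, and whether adversarial contexts admit a polynomial-time algorithm with sublinear regret.

The leading term of HPW vanishes with the noise, and we recover this feature too. Under their assumption, a warm-started version of our algorithm has regret $\tilde O(\sigma d\sqrt T+d^3/c_0)$ (Theorem 3.2). At the price of a larger additive term, this improves their leading term by a factor of order at least $\sqrt d\,e^{d\delta^2/2}/c_0$, up to logarithms, at every noise level.

Finally, we prove lower bounds (Theorem 4.1). Our upper bounds hold whichever acceptable report a manipulating agent selects. In this generality $d\sqrt T$ is optimal for linear threshold policies, even if contexts are i.i.d. and the wasted effort tends to zero like $1/T$. If agents waste exactly nothing, our lower bound is $\Omega(\sqrt{dT})$, so a factor of $\sqrt d$ remains open in that case.

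### 1.2 Related work

**Online strategic classification.** Strategic classification was formalized by Hardt et al. [14], and online versions with linear classifiers appear in [3, 7, 9]. We take the shifted decision boundary from HPW; a similar shift is used in [3]. Ahmadi, Blum, and Yang [4] study randomized learners who reveal the sampled classifier to the agent, which is the timing we use. In that model, Hutton, Melrod, and Shao [18] recently obtained $O(\sqrt{T\log|\mathcal H|})$ regret with an improper learner for finite classes $\mathcal H$ on manipulation graphs. Like us, they exploit rounds in which the agent is known not to have moved, and they cancel a term common to all policies. In all of these works the label is revealed after every round. In our setting it is missing whenever the agent is rejected.

**Apple tasting and bandits with agents.** One-sided feedback goes back to Helmbold, Littlestone, and Long [17]. With truthful contexts and two actions, linear contextual bandits have minimax regret $\tilde\Theta(\sqrt{dT})$ [8]. Kleine Buening et al. [20] study long-lived arms that misreport contexts without a budget, and bound the regret in Nash equilibrium. Their mechanism threatens arms with elimination, which is not possible when each agent appears once.

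**Learning from randomized policies.** Harris et al. [15] observed that the deployed decision rule is an instrument for regression on strategic data. Semiparametric bandit algorithms [13, 21] remove an arbitrary baseline reward by centering a random action, but they see the true context before acting. Our gradient estimate has the one-point form of Flaxman, Kalai, and McMahan [10]. Our update is an online Newton step [19]. Sampling from the ellipsoid of such a method, and proving by induction that the target stays inside it, is the approach of Lattimore and György [22] and Fokkema et al. [11] to bandit convex optimization. Their theorems do not apply here, because our reward is a step function of the policy. Perturbing the parameter is also the basis of linear Thompson sampling [2], and exploration that decays polynomially with the estimated gap is familiar from [1, 12].

The new ingredients in our upper bound are the imputation identity (Lemma B.2), a matching curvature estimate computed from rejected agents alone, and a perturbation law that ties both to regret (Lemma B.4).

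## 2 Setting and background

A principal interacts with $T$ agents, one per round. Agent $t$ has a private context $x_t\in\mathbb R^d$ with $\|x_t\|\le1$, where $\|\cdot\|$ is the Euclidean norm. The principal announces a *linear threshold policy* $\pi_t(x')=\mathbb 1\{\langle\beta,x'\rangle\ge\tau\}$. The agent reports $x_t'$ and receives the decision $a_t=\pi_t(x_t')$. Agents want to be accepted ($a_t=1$) and have a known effort budget $\delta\ge0$.

**Definition 2.1 (Agent best response; $\kappa$-lazy tiebreaking).** Let $\mathrm{dist}_t$ be the distance from $x_t$ to the set $\{\pi_t=1\}$. If $\mathrm{dist}_t=0$ or $\mathrm{dist}_t>\delta$, the agent reports $x_t'=x_t$. Otherwise the agent reports some point with $\pi_t(x_t')=1$ and
$$\|x_t'-x_t\|\le\min\{\delta,\ \mathrm{dist}_t+\kappa\}.$$

The case $\kappa=0$ is the lazy agent of HPW. A positive $\kappa$ includes their trembling-hand agent, and lets the extra effort be spent in any direction. Our upper bounds hold for every $\kappa$. As in the analysis of HPW, an agent can always move along the normal of the decision boundary, so reports are not confined to the unit ball.

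Rejection yields a known reward $r_t(0)=r_0\in[-1,1]$. Acceptance yields
$$r_t(1)=\langle\theta,x_t\rangle+\epsilon_t,$$
where $\theta$ is unknown and $\|\theta\|\le1$. The noise terms are i.i.d., each is independent of everything that precedes it, and $\mathbb E e^{\alpha\epsilon_t}\le e^{\alpha^2\sigma^2/2}$ for all $\alpha\in\mathbb R$, with $\sigma$ known.

> **Summary of the model.** In each round $t=1,\dots,T$:
> 1. An adversary, who has seen all earlier rounds, privately selects $x_t$.
> 2. The principal draws a policy $\pi_t$ using fresh randomness, and publishes it.
> 3. The agent sees $\pi_t$ and reports $x_t'$ as in Definition 2.1.
> 4. The principal sees $x_t'$ and plays $a_t=\pi_t(x_t')$. The reward $r_t(1)$ is revealed only if $a_t=1$.

This protocol includes the i.i.d. and oblivious settings of HPW. The report may depend on the realized policy, but the true context may not.

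**Definition 2.2 (Strategic regret).** Let $a_t^*=\mathbb 1\{\langle\theta,x_t\rangle\ge r_0\}$. The strategic regret is
$$\mathrm{Reg}(T)=\sum_{t=1}^T\big(r_t(a_t^*)-r_t(a_t)\big).$$

We use one property of the shifted policies of HPW.

**Proposition 2.3.** Suppose $\pi_t(x')=\mathbb 1\{\langle\beta,x'\rangle\ge r_0+\delta\|\beta\|\}$. Then $a_t=\mathbb 1\{\langle\beta,x_t\rangle\ge r_0\}$, and $x_t'=x_t$ whenever $a_t=0$.

*Proof.* The highest score within the agent's budget is $\langle\beta,x_t\rangle+\delta\|\beta\|$. The agent is accepted exactly when this reaches the threshold, and otherwise does not move. ∎

We write $\|x\|_V^2=x^\top Vx$. The notation $\tilde O$ suppresses logarithms of $d$, $T$, and the inverse failure probability. Complete proofs are in the appendices.

## 3 Strategic apple tasting without clean data

Algorithm 1 keeps an estimate $\hat\theta_t$ and a positive definite matrix $V_t$ that records its confidence in each direction. It is built from three components:

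1. A random perturbation of $\hat\theta_t$, deployed as a shifted linear policy.
2. A signal $y_t$, equal to the *observed* reward for an accepted agent and to the *predicted* reward for a rejected agent.
3. A Newton step whose curvature is estimated from rejected agents.

To describe the algorithm, let
$$m_t=\langle\hat\theta_t,x_t\rangle-r_0,\qquad D_t=\langle\hat\theta_t-\beta_t,x_t\rangle,\qquad s_t=\|x_t\|_{V_t^{-1}},$$
where $\beta_t$ is the deployed slope. These are the agent's estimated margin, the drop in score caused by the perturbation, and the uncertainty about the agent. By Proposition 2.3, the agent is rejected exactly when $D_t>m_t$, and the principal can then compute all three.

> **Algorithm 1: Strategy-Aware Perturbed Newton**
>
> **Input:** step size $\eta$, initial estimate $\hat\theta_1$, radius $\rho$.
>
> Set $V_1=\rho^{-2}I$ and $B=8\sqrt d$. For $t=1,\dots,T$:
> 1. Draw $u_t$ uniformly from the unit sphere. Independently draw $R_t\in[1,B]$ with density proportional to $r^{-3}$. Set $\xi_t=R_tu_t$ and $\beta_t=\hat\theta_t-V_t^{-1/2}\xi_t$.
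> 2. Deploy $\pi_t(x')=\mathbb 1\{\langle\beta_t,x'\rangle\ge r_0+\delta\|\beta_t\|\}$.
> 3. If $a_t=1$, set $y_t=r_t(1)$. If $a_t=0$, set $y_t=\langle\hat\theta_t,x_t'\rangle$.
> 4. If $a_t=0$ and $D_t>|m_t|$, set $V_{t+1}=V_t+\eta D_t\,x_t'x_t'^\top/s_t^2$. Otherwise set $V_{t+1}=V_t$.
> 5. Set $g_t=y_tV_t(\hat\theta_t-\beta_t)$ and $\hat\theta_{t+1}=\hat\theta_t-\eta V_{t+1}^{-1}g_t$.

**Imputing rewards for rejected agents.** Let $\Delta_t=\langle\hat\theta_t-\theta,x_t\rangle$ be the prediction error. Whichever decision is made,
$$y_t=\langle\theta,x_t\rangle+(1-a_t)\Delta_t+a_t\epsilon_t.\tag{1}$$
The first term is unknown, but it does not depend on the perturbation. Any correlation between $y_t$ and $\xi_t$ must therefore come from prediction error. In fact, given the past and $x_t$, the mean of $g_t$ is exactly $w_t\Delta_tx_t$ for a weight $w_t\ge0$. This is the gradient of a weighted square loss at the agent's *true* context.

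**Estimating curvature.** The Hessian of that loss is $w_tx_tx_t^\top$. The increment in step 4 has mean exactly $\eta w_tx_tx_t^\top$. It is positive semidefinite, and it is nonzero only in rounds where the principal knows $x_t$.

**Heavy-tailed perturbations.** The analysis keeps $|\Delta_t|\le2s_t$. A perturbation of constant radius typically moves the score by only $s_t/\sqrt d$, which is too little to expose such an error. A radius of order $\sqrt d$ is enough, but it multiplies the variance of $g_t$ by $d$. The density $r^{-3}$ visits all the intermediate radii often enough, while $\mathbb ER_t^2=O(\ln 2d)$.

**Theorem 3.1 (Informal; detailed version in Theorem B.1).** For every $\delta$, every $\kappa$, and every adversary, Algorithm 1 satisfies, with probability at least $1-\gamma$,
$$\mathrm{Reg}(T)=O\Big((1+\sigma)\,d\,\ln T\,\sqrt{T\ln(2d)\ln(8/\gamma)}\Big).$$

*Proof sketch.* We track the potential $\Phi_t=\|\hat\theta_t-\theta\|_{V_t}^2$. In expectation, the gradient step lowers it by $2\eta w_t\Delta_t^2$, the curvature update raises it by $\eta w_t\Delta_t^2$, and the variance of $g_t$ adds $\tilde O(\eta^2(1+\sigma)^2)$. We take $1/\eta=\tilde\Theta((1+\sigma)\sqrt T)$. A martingale argument then shows that $\Phi_t\le4$ throughout and that $\sum_tw_t\Delta_t^2\le4/\eta$.

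Next, the growth of $\ln\det V_t$ gives $\sum_tw_ts_t^2=O(d\ln T/\eta)$. Finally, the tail of $R_t$ ensures that the expected regret in round $t$ is $O(w_ts_t^2+d\,w_t\Delta_t^2)$. The first term pays for exploration and the second for estimation error. Both sum to $\tilde O(d/\eta)$. ∎

The scarcity of clean points established in [16, Proposition 3.4] is no obstacle to this argument. For example, if $r_0=0$ and $\delta>1$, then almost surely every agent accepted by Algorithm 1 has manipulated, and the guarantee is unchanged.

**Computational complexity.** Since $\xi_t$ is rotation invariant, we may replace $V_t^{-1/2}$ by any $A_t$ with $A_tA_t^\top=V_t^{-1}$. When step 4 changes $V_t$, set $v=A_t^\top x_t/s_t$ and
$$A_{t+1}=A_t-\big(1-(1+\eta D_t)^{-1/2}\big)A_tvv^\top.$$
Each round then takes $O(d^2)$ arithmetic operations. If $T$ is unknown, restarting on epochs of length $2^j$ with failure probabilities $\gamma/(2j^2)$ affects only constants and logarithms.

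**Extension to bandit feedback.** Suppose that $r_t(a)=\langle\theta^{(a)},x_t\rangle+\epsilon_t$ for both actions, with $\|\theta^{(a)}\|\le1$, and that only $r_t(a_t)$ is observed. Run Algorithm 1 with $r_0=0$, and use $y_t=r_t(0)+\langle\hat\theta_t,x_t'\rangle$ after a rejection. Now $\hat\theta_t$ estimates $\theta^{(1)}-\theta^{(0)}$, and Theorem 3.1 continues to hold (Appendix B.2).

### 3.1 Low-noise rewards

The bound in Theorem 3.1 does not vanish with $\sigma$, because the term $\langle\theta,x_t\rangle$ in (1) acts as extra noise. With diverse stochastic contexts we can remove this effect. A short initial phase locates $\theta$ well enough that only agents with margins of order $\sigma$ remain in doubt. The signal can then be clipped at that scale.

> **Algorithm 2: Warm start and clipping**
>
> Set $\iota=\ln(8/\gamma)$, $K=2d^2(\iota+\ln 2d)$, and $H=10\sigma+\sigma\sqrt{2(\iota+\ln 2T)}$.
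> 1. Accept every agent until $\lambda_{\min}(\sum_sx_sx_s^\top)\ge K$. Compute the least squares estimate from these rounds.
> 2. On the remaining rounds, run Algorithm 1 from that estimate with $\rho=\sigma/\sqrt d$. In its step 5, replace $y_t$ by $y_t-r_0$ clipped to $[-H,H]$.

**Theorem 3.2 (Informal; detailed version in Theorem B.6).** Suppose that $\sigma>0$ and that contexts are i.i.d. with $\mathbb E[x_tx_t^\top]\succeq\lambda I$ for some $\lambda>0$. With probability at least $1-\gamma$, Algorithm 2 satisfies
$$\mathrm{Reg}(T)=\tilde O\big(\sigma d\sqrt T+d^2/\lambda\big).$$

The algorithm does not need to know $\lambda$. The density assumption of HPW implies the hypothesis with $\lambda=c_0/(d+2)$, which gives the bound $\tilde O(\sigma d\sqrt T+d^3/c_0)$.

## 4 Lower bounds

Algorithm 1 uses the report of an accepted agent only to make the decision. One might hope to improve the dependence on $d$ by learning from these reports as well. We show that any such improvement would be lost under a vanishing departure from lazy tiebreaking.

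**Theorem 4.1 (Informal; detailed version in Theorem C.1).** Let $d\ge3$, $\delta\in(0,1]$, and $T\ge d^6/\delta^2$. Every algorithm that deploys linear threshold policies has worst-case expected strategic regret

1. $\Omega(d\sqrt T)$ against $\kappa$-lazy agents with $\kappa=d^3/(\delta T)$, and
2. $\Omega(\sqrt{dT})$ against exactly lazy agents.

Both bounds hold with i.i.d. contexts and standard Gaussian noise.

The second bound is the usual rate for linear contextual bandits [8], and we include it for completeness. The first matches Theorem 3.1.

*Proof sketch.* Half of the agents lie on a small sphere around the origin. The others sit at a nearby point that is known to be unprofitable. A policy that lets the first group pass without manipulation also admits the second group, so the principal can rarely afford it.

Under any other policy, all but a $1/d$ fraction of the first group either are rejected or can reach one common point of the decision boundary with negligible extra effort. Their reward then carries information about essentially one linear function of $\theta$. The principal thus faces a linear bandit on the unit ball, and we adapt the hypercube argument for that problem [23, Chapter 24]. ∎

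## 5 Conclusion

We have shown that strategic apple tasting admits $\tilde O(d\sqrt T)$ strategic regret, with an efficient algorithm and without distributional assumptions on the agents. Randomizing the policy links the rewards of accepted agents to the contexts of rejected ones, so clean observations are unnecessary. Two questions remain.

**Exactly lazy agents.** For $\kappa=0$, the minimax regret lies between $\sqrt{dT}$ and $d\sqrt T$, up to logarithms. By Theorem 4.1, a better algorithm would have to rely on the exact geometry of lazy reports or use nonlinear policies.

**Diverse contexts.** Our hard instances do not have a density that is bounded below. We do not know the optimal dependence on $d$ under that assumption, either in the leading term of Theorem 3.2 or in its additive term.

## References

[1] N. Abe and P. Long. Associative reinforcement learning using linear probabilistic concepts. ICML, 1999.

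[2] S. Agrawal and N. Goyal. Thompson sampling for contextual bandits with linear payoffs. ICML, 2013.

[3] S. Ahmadi, H. Beyhaghi, A. Blum, and K. Naggita. The strategic perceptron. EC, 2021.

[4] S. Ahmadi, A. Blum, and K. Yang. Fundamental bounds on online strategic classification. EC, 2023.

[5] B. Bercu and A. Touati. Exponential inequalities for self-normalized martingales with applications. Annals of Applied Probability, 2008.

[6] S. Boucheron, G. Lugosi, and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

[7] Y. Chen, Y. Liu, and C. Podimata. Learning strategy-aware linear classifiers. NeurIPS, 2020.

[8] W. Chu, L. Li, L. Reyzin, and R. Schapire. Contextual bandits with linear payoff functions. AISTATS, 2011.

[9] J. Dong, A. Roth, Z. Schutzman, B. Waggoner, and Z. S. Wu. Strategic classification from revealed preferences. EC, 2018.

[10] A. Flaxman, A. Kalai, and H. B. McMahan. Online convex optimization in the bandit setting: gradient descent without a gradient. SODA, 2005.

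[11] H. Fokkema, D. van der Hoeven, T. Lattimore, and J. Mayo. Online Newton method for bandit convex optimisation. arXiv:2406.06506, 2024.

[12] D. Foster and A. Rakhlin. Beyond UCB: optimal and efficient contextual bandits with regression oracles. ICML, 2020.

[13] K. Greenewald, A. Tewari, P. Klasnja, and S. Murphy. Action centered contextual bandits. NeurIPS, 2017.

[14] M. Hardt, N. Megiddo, C. Papadimitriou, and M. Wootters. Strategic classification. ITCS, 2016.

[15] K. Harris, D. Ngo, L. Stapleton, H. Heidari, and Z. S. Wu. Strategic instrumental variable regression: recovering causal relationships from strategic responses. ICML, 2022.

[16] K. Harris, C. Podimata, and Z. S. Wu. Strategic apple tasting. NeurIPS, 2023. arXiv:2306.06250.

[17] D. Helmbold, N. Littlestone, and P. Long. Apple tasting. Information and Computation, 2000.

[18] C. Hutton, A. Melrod, and H. Shao. On randomized algorithms in online strategic classification. arXiv:2602.06257, 2026.

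[19] E. Hazan, A. Agarwal, and S. Kale. Logarithmic regret algorithms for online convex optimization. Machine Learning, 2007.

[20] T. Kleine Buening, A. Saha, C. Dimitrakakis, and H. Xu. Strategic linear contextual bandits. arXiv:2406.00551, 2024.

[21] A. Krishnamurthy, Z. S. Wu, and V. Syrgkanis. Semiparametric contextual bandits. ICML, 2018.

[22] T. Lattimore and A. György. A second-order method for stochastic bandit convex optimisation. COLT, 2023.

[23] T. Lattimore and C. Szepesvári. *Bandit Algorithms*. Cambridge University Press, 2020.

[24] J. Tropp. User-friendly tail bounds for sums of random matrices. Foundations of Computational Mathematics, 2012.

## Appendix A. Useful concentration inequalities

The tools in this appendix are standard; see [5, 6].

**Lemma A.1.** Let $(\mathcal F_t)$ be a filtration and write $\mathbb E_t=\mathbb E[\cdot\mid\mathcal F_t]$. Let $X_t$ be $\mathcal F_{t+1}$-measurable and square integrable. For $\iota>0$, each of the following holds with probability at least $1-e^{-\iota}$.

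(i) For a fixed $\alpha>0$ and all $n\le T$ simultaneously,
$$\sum_{t\le n}(X_t-\mathbb E_tX_t)\le\frac\alpha2\sum_{t\le n}(X_t^2+\mathbb E_tX_t^2)+\frac\iota\alpha.$$

(ii) If $X_t\in[0,b]$, then $\sum_{t\le T}\mathbb E_tX_t\le2\sum_{t\le T}X_t+2b\iota$.

(iii) If $\mathbb E_te^{\alpha(X_t-\mathbb E_tX_t)}\le e^{\alpha^2b^2/2}$ for all $\alpha$, then $\sum_{t\le T}(X_t-\mathbb E_tX_t)\le b\sqrt{2T\iota}$. The hypothesis holds whenever $X_t\in[0,2b]$.

*Proof.* For all real $z$ we have $e^{z-z^2/2}\le1+z+z^2/2$. This follows from $e^z\le1+z+z^2/2$ when $z\le0$, and from $z-z^2/2\le\ln(1+z)$ when $z\ge0$. Hence
$$\exp\Big(\sum_{t\le n}\big[\alpha(X_t-\mathbb E_tX_t)-\tfrac{\alpha^2}2(X_t^2+\mathbb E_tX_t^2)\big]\Big)$$
is a nonnegative supermartingale, and Ville's maximal inequality gives (i).

For (ii), the bound $e^{-z}\le1-z/2$ on $[0,1]$ shows that $\exp(\sum_{t\le n}[\mathbb E_tX_t/(2b)-X_t/b])$ is a supermartingale. Apply Markov's inequality. Part (iii) is the Azuma–Hoeffding inequality. ∎

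**Lemma A.2.** If $u$ is uniform on the unit sphere of $\mathbb R^d$, then $\mathbb P\big(u[1]>\frac1{2\sqrt d}\big)\ge\frac3{32}$.

*Proof.* The variable $Y=d\,u[1]^2$ has $\mathbb EY=1$ and $\mathbb EY^2=3d/(d+2)\le3$. The Paley–Zygmund inequality gives $\mathbb P(Y>1/4)\ge3/16$, and $u[1]$ is symmetric. ∎

**Theorem A.3 (Matrix Chernoff, Tropp [24]).** Let $x_1,\dots,x_n\in\mathbb R^d$ be i.i.d. with $\|x_s\|\le1$ and $\mathbb E[x_sx_s^\top]\succeq\lambda I$. Then
$$\mathbb P\Big(\lambda_{\min}\Big(\sum_{s\le n}x_sx_s^\top\Big)\le\frac{n\lambda}2\Big)\le d\,e^{-n\lambda/8}.$$

## Appendix B. Proofs for Section 3

Let $\mathcal F_t$ be generated by all rounds before $t$ together with $x_t$. Then $\hat\theta_t$, $V_t$, $m_t$, $s_t$, $\Delta_t$, and $\Phi_t=\|\hat\theta_t-\theta\|^2_{V_t}$ are $\mathcal F_t$-measurable. The variables $\xi_t$ and $\epsilon_t$ are independent of $\mathcal F_t$ and of each other. Define
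$$\ell_t=D_t\mathbb 1\{D_t>|m_t|\},\qquad\bar\ell_t=\mathbb E_t\ell_t,\qquad w_t=\bar\ell_t/s_t^2.$$
If $x_t=0$, every quotient with denominator $s_t^2$ is read as zero. Since $D_t>|m_t|$ forces a rejection, in every round we have
$$V_{t+1}=V_t+\eta\,\ell_t\,x_tx_t^\top/s_t^2.\tag{2}$$

The density of $R_t$ is $2r^{-3}/(1-B^{-2})$ on $[1,B]$, so
$$L:=\mathbb ER_t^2=\frac{\ln(64d)}{1-1/(64d)}\in[4,\ 12\ln(2d)].$$

Let $\mu_t=\langle\theta,x_t\rangle-r_0=m_t-\Delta_t$ and $\mathrm{reg}_t=(a_t^*-a_t)\mu_t\ge0$. The difference between $\mathrm{Reg}(T)$ and $\sum_t\mathrm{reg}_t$ is $\sum_t(a_t^*-a_t)\epsilon_t$. By Lemma A.1(iii), with probability at least $1-e^{-\iota}$,
$$\mathrm{Reg}(T)\le\sum_{t\le T}\mathrm{reg}_t+\sigma\sqrt{2T\iota}.\tag{3}$$

### B.1 Proof of Theorem 3.1

**Theorem B.1.** There is an absolute constant $C$ with the following property. Let $T\ge2$, $\gamma\in(0,1)$, and $\iota=\ln(8/\gamma)$. Run Algorithm 1 with $\hat\theta_1=0$, $\rho=1$, and $\eta^{-1}=50(1+\sigma)\sqrt{TL\iota}$. With probability at least $1-\gamma$,
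$$\mathrm{Reg}(T)\le C(1+\sigma)\,d\,\ln T\,\sqrt{T\iota\ln(2d)}.$$

*Proof.* If $T<16d\iota$, then $\sum_t\mathrm{reg}_t\le2T\le8\sqrt{dT\iota}$, and (3) gives the claim.

Otherwise we apply Lemma B.5 below with $H=1$. Its condition (a) is Lemma B.2. When $\Phi_t\le4$ we have $|\Delta_t|\le2s_t\le2$, so (1) gives $|y_t|\le3+|\epsilon_t|$, which is condition (b). Condition (c) holds because $|\mu_t|\le2$. The lemma and (3) give the stated bound, with total failure probability at most $5e^{-\iota}\le\gamma$. ∎

**Lemma B.2.** In Algorithm 1, $\mathbb E_tg_t=w_t\Delta_tx_t$.

*Proof.* We have $g_t=y_tV_t^{1/2}\xi_t$. Substitute (1). The first term contributes nothing because $\mathbb E_t\xi_t=0$. The third contributes nothing because $\epsilon_t$ is centered and independent of $(\mathcal F_t,\xi_t)$. Since $1-a_t=\mathbb 1\{D_t>m_t\}$,
$$\mathbb E_tg_t=\Delta_tV_t^{1/2}\,\mathbb E_t\big[\xi_t\mathbb 1\{D_t>m_t\}\big].$$
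If $x_t=0$, then $\Delta_t=0$ and we are done.

Otherwise, $v=V_t^{-1/2}x_t/s_t$ is a unit vector and $D_t=s_t\langle\xi_t,v\rangle$. The orthogonal map $\xi\mapsto2\langle\xi,v\rangle v-\xi$ preserves both $D_t$ and the law of $\xi_t$. The component of $\xi_t$ orthogonal to $v$ therefore averages to zero, and
$$\mathbb E_t\big[\xi_t\mathbb 1\{D_t>m_t\}\big]=\frac v{s_t}\,\mathbb E_t\big[D_t\mathbb 1\{D_t>m_t\}\big].$$
The conditional law of $D_t$ is symmetric and has no atoms. So if $m_t<0$, the range $m_t<D_t\le|m_t|$ contributes zero to the last expectation. That expectation thus equals $\bar\ell_t$ for either sign of $m_t$. The claim follows from $V_t^{1/2}v=x_t/s_t$. ∎

**Lemma B.3.** Let $Z=\xi_t[1]$ and $k(z)=\mathbb E[Z\mathbb 1\{Z>z\}]$. For all $z\in[0,2]$,
$$(1+dz^2)\,k(z)\ge\tfrac3{128}\,z.$$

*Proof.* Let $q=\max\{1,2\sqrt d\,z\}$, so that $[q,2q]\subseteq[1,B]$. If $R_t\ge q$ and $u_t[1]>1/(2\sqrt d)$, then $Z>R_t/(2\sqrt d)\ge z$. By Lemma A.2,
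$$k(z)\ge\frac3{32}\cdot\frac1{2\sqrt d}\int_q^{2q}r\cdot2r^{-3}\,dr=\frac3{64\,q\sqrt d}.$$
It remains to note that $zq\sqrt d=\max\{\sqrt d\,z,\,2dz^2\}\le2(1+dz^2)$. ∎

**Lemma B.4.** If $\Phi_t\le4$, then $\mathbb E_t\,\mathrm{reg}_t\le86\,(\bar\ell_t+d\,w_t\Delta_t^2)$.

*Proof.* If $x_t=0$, then $a_t=a_t^*$. Assume $x_t\ne0$. By Cauchy–Schwarz, $z:=|\Delta_t|/s_t\le\sqrt{\Phi_t}\le2$.

**Case 1:** $|m_t|>|\Delta_t|$. Then $\mu_t$ has the same sign as $m_t$, and $|\mu_t|\le2|m_t|$. By the symmetry of $D_t$, the decision is wrong with conditional probability $\mathbb P_t(D_t>|m_t|)$. Hence
$$\mathbb E_t\,\mathrm{reg}_t\le2|m_t|\,\mathbb P_t(D_t>|m_t|)\le2\bar\ell_t.$$

**Case 2:** $|m_t|\le|\Delta_t|$. Then $\mathrm{reg}_t\le|\mu_t|\le2s_tz$. Conditionally, $D_t$ has the law of $s_tZ$. Since $k$ is nonincreasing on $[0,\infty)$, we get $\bar\ell_t=s_tk(|m_t|/s_t)\ge s_tk(z)$. By Lemma B.3,
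$$\bar\ell_t+d\,w_t\Delta_t^2=(1+dz^2)\,\bar\ell_t\ge\tfrac3{128}s_tz\ge\tfrac3{256}\,\mathrm{reg}_t.\qquad∎$$

The next lemma allows a general signal $y_t$, so that it also covers bandit feedback and Algorithm 2. Note that (2) and Lemma B.4 do not depend on how $y_t$ is defined.

**Lemma B.5.** Let $\iota\ge1$, $T\ge16d\iota$, and $H\ge\rho\ge\|\hat\theta_1-\theta\|$ with $\rho>0$. Run Algorithm 1 with
$$\eta^{-1}=50(H+\sigma)\sqrt{TL\iota}$$
and with any $\mathcal F_{t+1}$-measurable signals $y_t$. Suppose that whenever $\Phi_t\le4$,

(a) $\mathbb E_tg_t=w_t\Delta_tx_t$,

(b) $|y_t|\le3H+|\epsilon_t|$, and

(c) $\mathrm{reg}_t\le2H$.

Then with probability at least $1-4e^{-\iota}$, we have $\Phi_t\le4$ for all $t\le T+1$ and
$$\sum_{t\le T}\mathrm{reg}_t\le\frac{1000\,d\ln T}\eta.$$

*Proof.* Since $V_t\succeq\rho^{-2}I$, we have $s_t\le\rho$. Also $TL\ge64d\iota=B^2\iota$. Consequently,
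$$0\le\ell_t\le s_tR_t\le\rho B\qquad\text{and}\qquad\eta\rho B\iota\le\tfrac1{50}.\tag{4}$$

**Step 1: the size of the gradients.** Let $N_t=4H+|\epsilon_t|$ and $G=10(H+\sigma)$, so that $\eta^{-1}=5G\sqrt{TL\iota}$. For an independent standard Gaussian $W$,
$$\mathbb Ee^{2\epsilon_t^2/G^2}=\mathbb Ee^{2W\epsilon_t/G}\le\mathbb Ee^{2\sigma^2W^2/G^2}\le\mathbb Ee^{W^2/4}=\sqrt2.$$
Since $N_t^2\le32H^2+2\epsilon_t^2$, it follows that $\mathbb Ee^{N_t^2/G^2}\le e^{0.32}\sqrt2<2$. In particular, $\mathbb EN_t^2\le G^2$.

Condition on $R_t$ and apply Jensen's inequality with the exponent $R_t^2/B^2\le1$. Using $2^z\le1+z$ on $[0,1]$, we obtain
$$\mathbb E\exp\Big(\frac{N_t^2R_t^2}{G^2B^2}\Big)\le\mathbb E\,2^{R_t^2/B^2}\le e^{L/B^2}.$$
The pairs $(N_t,R_t)$ are independent across rounds. By Markov's inequality, with probability at least $1-e^{-\iota}$,
$$\sum_{t\le T}N_t^2R_t^2\le G^2(TL+B^2\iota)\le2G^2TL.\tag{5}$$

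**Step 2: the potential.** Let $e_t=\hat\theta_t-\theta$ and
$$X_t=\ell_t\Delta_t^2/s_t^2-2\langle g_t,e_t\rangle.$$
Expanding the update, and using (2) and $V_{t+1}^{-1}\preceq V_t^{-1}$, gives
$$\Phi_{t+1}=\|e_t\|^2_{V_{t+1}}-2\eta\langle g_t,e_t\rangle+\eta^2\|g_t\|^2_{V_{t+1}^{-1}}\le\Phi_t+\eta X_t+\eta^2y_t^2R_t^2.\tag{6}$$

Let $J_t=\mathbb 1\{\Phi_t\le4\}$, which is $\mathcal F_t$-measurable. Suppose $J_t=1$. Condition (a) gives $\mathbb E_tX_t=-w_t\Delta_t^2$. Moreover, $\Delta_t^2\le4s_t^2$ and $|\langle g_t,e_t\rangle|\le2|y_t|R_t$. So (4) and condition (b) give
$$|X_t|\le4\rho R_t+4|y_t|R_t\le4N_tR_t.$$
Thus $\sum_t\mathbb E_t(J_tX_t)^2\le16G^2TL$, and on the event (5) we have $\sum_t(J_tX_t)^2\le32G^2TL$.

Apply Lemma A.1(i) to $J_tX_t$ with $\alpha=\sqrt{\iota/(24G^2TL)}$. On the intersection of that event with (5), for all $n\le T$,
$$\sum_{t\le n}J_t(X_t+w_t\Delta_t^2)\le24\alpha G^2TL+\frac\iota\alpha\le10G\sqrt{TL\iota}=\frac2\eta.\tag{7}$$

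We now argue by induction, starting from $\Phi_1\le1$. Suppose $J_1=\dots=J_n=1$. Sum (6) over $t\le n$, and use $|y_t|\le N_t$, (5), and (7):
$$\Phi_{n+1}+\eta\sum_{t\le n}w_t\Delta_t^2\le1+2+\frac2{25\iota}\le4.$$
Hence $J_{n+1}=1$. We conclude that $\Phi_t\le4$ for all $t\le T+1$, and that
$$\sum_{t\le T}w_t\Delta_t^2\le4/\eta.\tag{8}$$

**Step 3: the cost of exploration.** Let $\Lambda_t=\lambda_{\max}(\rho^2V_t)$, so that $\Lambda_1=1$ and $s_t\ge\rho\|x_t\|/\sqrt{\Lambda_t}$. If $x_t\ne0$, then (2) and (4) give
$$\Lambda_{t+1}\le\Lambda_t+\eta\rho^2B\|x_t\|^2/s_t\le\Lambda_t+\eta\rho B\sqrt{\Lambda_t}\le\big(\sqrt{\Lambda_t}+\tfrac12\big)^2.$$
If $x_t=0$, then $\Lambda_{t+1}=\Lambda_t$. Therefore $\Lambda_{T+1}\le(1+T/2)^2\le T^2$.

By the matrix determinant lemma, $\det V_{t+1}=(1+\eta\ell_t)\det V_t$. Since $\eta\ell_t\le1$ and $z\le2\ln(1+z)$ on $[0,1]$,
$$\eta\sum_{t\le T}\ell_t\le2\ln\det(\rho^2V_{T+1})\le4d\ln T.$$
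By Lemma A.1(ii) and (4), with probability at least $1-e^{-\iota}$,
$$\sum_{t\le T}\bar\ell_t\le2\sum_{t\le T}\ell_t+2\rho B\iota\le\frac{8d\ln T+1}\eta.\tag{9}$$

**Step 4: the regret.** By condition (c) and Lemma A.1(iii), with probability at least $1-e^{-\iota}$,
$$\sum_{t\le T}J_t\,\mathrm{reg}_t\le\sum_{t\le T}J_t\,\mathbb E_t\,\mathrm{reg}_t+H\sqrt{2T\iota}.$$
The last term is at most $1/\eta$. On the intersection of the four events, every $J_t$ equals one. Lemma B.4, (8), and (9) then give
$$\sum_{t\le T}\mathrm{reg}_t\le\frac{86(8d\ln T+1+4d)+1}\eta\le\frac{1000\,d\ln T}\eta,$$
where the last step uses $T\ge16$. ∎

### B.2 Bandit feedback

Let $\theta=\theta^{(1)}-\theta^{(0)}$, $r_0=0$, $\hat\theta_1=0$, and $\rho=H=2$. The modified signal satisfies
$$y_t=\langle\theta^{(1)},x_t\rangle+(1-a_t)\Delta_t+\epsilon_t.$$
The first term is $\mathcal F_t$-measurable, so the proof of Lemma B.2 gives condition (a). When $\Phi_t\le4$, we have $|y_t|\le5+|\epsilon_t|$ and $|\mu_t|\le2$, which give (b) and (c). With the step size of Lemma B.5, the proof of Theorem B.1 applies with a larger absolute constant.

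### B.3 Proof of Theorem 3.2

**Theorem B.6.** Let $T\ge2$, $\gamma\in(0,1)$, and $\sigma>0$. Suppose that contexts are i.i.d., independent of the noise, and satisfy $\mathbb E[x_tx_t^\top]\succeq\lambda I$ with $\lambda>0$. Run Algorithm 2 with $\eta^{-1}=50(H+\sigma)\sqrt{T'L\iota}$, where $T'$ is the number of rounds left after the first phase. For an absolute constant $C$, with probability at least $1-\gamma$,
$$\mathrm{Reg}(T)\le C\Big(\frac{d^2\ln(8d/\gamma)}\lambda+\sigma d\ln T\sqrt{T\ln(2d)\ln(8/\gamma)\ln(8T/\gamma)}\Big).$$

*Proof.* **First phase.** No agent manipulates while everyone is accepted. By Theorem A.3, the phase lasts at most $\lceil4K/\lambda\rceil$ rounds, except with probability $de^{-K/2}\le e^{-\iota}$. Each of these rounds has $\mathrm{reg}_t\le2$. If $T'<16d\iota$, the remaining rounds add at most $32d\iota$, which the first term of the bound absorbs. We may therefore restrict attention to the case $T'\ge16d\iota$.

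Let $M=\sum_sx_sx_s^\top$, summed over the first phase. The length of the phase depends only on the contexts. Given the contexts, coordinate $i$ of the least squares error $M^{-1}\sum_sx_s\epsilon_s$ is sub-Gaussian with variance proxy $\sigma^2(M^{-1})_{ii}\le\sigma^2/K$. Its absolute value exceeds $\sigma/d$ with probability at most $2e^{-K/(2d^2)}=e^{-\iota}/d$. So the error has norm at most $\rho=\sigma/\sqrt d$, except with probability $e^{-\iota}$. Condition on a first phase for which this holds.

**An auxiliary run.** Write $\mathrm{clip}$ for projection onto $[-H,H]$. For the analysis only, consider a run of the second phase with the same contexts, perturbations, and noise, but with the signal
$$y_t^\circ=\begin{cases}y_t-r_0&\text{if }|m_t|\le8\sigma,\\ \mathrm{clip}(y_t-r_0)&\text{if }|m_t|>8\sigma.\end{cases}$$
We check the conditions of Lemma B.5 for this run. Suppose $\Phi_t\le4$. Then $|\Delta_t|\le2\rho\le2\sigma$ and $|D_t|\le\rho B=8\sigma$.

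If $|m_t|\le8\sigma$, condition (a) follows from Lemma B.2, because subtracting a constant from the signal does not change $\mathbb E_tg_t$. Condition (b) holds because
$$|y_t-r_0|=|m_t+a_t(\epsilon_t-\Delta_t)|\le10\sigma+|\epsilon_t|.\tag{10}$$

If $|m_t|>8\sigma$, no perturbation can change the decision. Then $w_t=0$, and $y_t^\circ$ is conditionally independent of $\xi_t$, so both sides of (a) vanish. Condition (b) holds by clipping.

For (c), a wrong decision means that zero lies between $\mu_t$ and $m_t-D_t=\mu_t+\Delta_t-D_t$. Hence $\mathrm{reg}_t\le|\Delta_t|+|D_t|\le10\sigma\le H$.

By Lemma B.5, except with probability $4e^{-\iota}$, the auxiliary run has $\Phi_t\le4$ throughout and $\sum_t\mathrm{reg}_t=O(Hd\ln T\sqrt{TL\iota})$.

**Coupling.** Except with probability $e^{-\iota}$, every round has $|\epsilon_t|\le\sigma\sqrt{2(\iota+\ln2T)}$. On this event and the previous one, (10) shows that $y_t^\circ=\mathrm{clip}(y_t-r_0)$ in every round of the auxiliary run. By induction on $t$, that run coincides with Algorithm 2.

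Adding the two phases and applying (3) proves the bound. The failure probabilities sum to at most $8e^{-\iota}=\gamma$. ∎

## Appendix C. Proofs for Section 4

### C.1 Proof of Theorem 4.1

**Theorem C.1.** There is an absolute constant $c>0$ with the following property. Let $d\ge3$, $\delta\in(0,1]$, $T\ge d^6/\delta^2$, $r_0=0$, and $\epsilon_t\sim\mathcal N(0,1)$. Fix any algorithm, possibly randomized, that deploys linear threshold policies.

1. For $\kappa=d^3/(\delta T)$, there are a parameter $\theta$, a distribution of i.i.d. contexts, and a $\kappa$-lazy tiebreaking rule for which $\mathbb E\,\mathrm{Reg}(T)\ge cd\sqrt T$.
2. For $\kappa=0$, there are a parameter $\theta$ and a distribution of i.i.d. contexts for which $\mathbb E\,\mathrm{Reg}(T)\ge c\sqrt{dT}$.

*Proof.* **The instances.** Let $n=d-1$. For $\omega\in\{-1,1\}^n$, set
$$\theta_\omega=\Big(\frac\omega{2\sqrt n},\ \frac12\Big),$$
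so that $\|\theta_\omega\|^2=1/2$. Fix a radius $0<\nu\le\delta d^{-3/2}$, and note that $\nu\le\delta/4$. Each agent is, with equal probability, one of two types:

- A *guard* has context $-\frac\delta4\mathbf e_d$, where $\mathbf e_d$ is the last standard basis vector. Its mean reward is $-\delta/8$ for every $\omega$.
- A *sphere agent* has context $\nu u$, with $u$ uniform on the unit sphere.

Write the policy in round $t$ as $\mathbb 1\{\langle v_t,x'\rangle\ge\tau_t\}$ with $\|v_t\|=1$. Constant policies are represented by $\tau_t=\pm3$. Let $\omega^i$ be $\omega$ with coordinate $i$ flipped. Let $P_\omega$ be the law of the principal's policies and observations, including any extra information granted below. Lemma C.2 shows that if
$$\frac1n\sum_{i=1}^n\mathrm{KL}(P_\omega\,\|\,P_{\omega^i})\le\frac12\quad\text{for every }\omega,\tag{11}$$
then the expected regret is $\Omega(\nu T/\sqrt d)$ for some $\omega$.

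Observing the reward of a sphere agent whose context is known contributes at most
$$\sum_{i=1}^n\frac12\Big(\frac{\nu\,u[i]}{\sqrt n}\Big)^2\le\frac{\nu^2}{2n}\tag{12}$$
to the sum of the $n$ divergences. Guards and rejected agents contribute nothing.

**Proof of part 2.** Take $\nu=d/(2\sqrt T)\le\delta d^{-3/2}$, and reveal every true context at the end of its round. By the chain rule and (12), the left side of (11) is at most $T\nu^2/(2n^2)\le1/2$. The regret is therefore $\Omega(\sqrt{dT})$.

**Proof of part 1.** Take $\nu=c'd^{3/2}/\sqrt T$, where $c'\le1/2$ is an absolute constant chosen below. The assumption on $T$ gives $\nu\le\delta d^{-3/2}$.

Call a policy *lenient* if $\tau\le\delta/2$, and *strict* otherwise. A lenient policy accepts the guard, who needs to move at most $3\delta/4$. It therefore incurs expected regret at least $\delta/16$. If the expected number of lenient rounds exceeds $T/d$ under some $\omega$, the regret is at least $\delta T/(16d)\ge d\sqrt T/16$, and we are done. So assume that, under the tiebreaking rule defined next, this number is at most $T/d$ for every $\omega$.

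*The tiebreaking rule.* Under a strict policy $(v,\tau)$, a sphere agent $x$ reports the point $\tau v$ whenever $\|x-\tau v\|\le\delta$. We say that such an agent *pools*. In all other cases, agents are exactly lazy.

Under a strict policy, a sphere agent has $\mathrm{dist}=\tau-\langle v,x\rangle\ge\delta/4$. Hence
$$\|x-\tau v\|\le\sqrt{\mathrm{dist}^2+\nu^2}\le\mathrm{dist}+2\nu^2/\delta.\tag{13}$$
Since $2\nu^2/\delta\le d^3/(\delta T)$, the rule is $\kappa$-lazy.

We tell the principal whether the agent pooled, and we reveal the true context of every agent who did not. Given the policy, this information determines the report, and its law does not depend on $\omega$. Only the rewards contribute to the divergences. We bound their contributions, summed over $i$, in three groups.

*Lenient rounds.* By (12), these contribute at most $T\nu^2/(2nd)$ in total.

*Strict rounds without pooling.* By (13), an accepted sphere agent who does not pool has $\delta-2\nu^2/\delta<\mathrm{dist}\le\delta$. This confines $\langle u,v\rangle$ to an interval of length $2\nu/\delta$. For $d\ge3$, the density of $\langle u,v\rangle$ is at most
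$$\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma((d-1)/2)}\le\frac{\sqrt d}2.$$
The event therefore has probability at most $\nu\sqrt d/\delta\le1/d$. By (12), these rounds also contribute at most $T\nu^2/(2nd)$.

*Strict rounds with pooling.* Since $\|\nu u-\tau v\|^2=\nu^2+\tau^2-2\nu\tau\langle u,v\rangle$, the pooling event $\mathcal C$ depends on $u$ only through $\langle u,v\rangle$. If it has positive probability, symmetry gives $\mathbb E[u\mid\mathcal C]=bv$ for a scalar $b$. By Jensen's inequality,
$$\mathbb P(\mathcal C)\,b^2\le\mathbb E\langle u,v\rangle^2=1/d.$$
Given $\mathcal C$, the reward is a standard Gaussian plus an independent variable in $[-\nu,\nu]$. Flipping $\omega[i]$ changes its mean by $\nu|b\,v[i]|/\sqrt n$. By Lemma C.3, the contribution per round is at most
$$\mathbb P(\mathcal C)\sum_{i=1}^nC_0\Big(\frac{\nu^2b^2v[i]^2}n+\nu^4\Big)\le C_0\Big(\frac{\nu^2}{nd}+n\nu^4\Big)\le\frac{2C_0\nu^2}{nd},$$
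where the last step uses $\nu^2\le d^{-3}$.

By the chain rule and $n\ge2d/3$, the left side of (11) is at most
$$\frac{(2C_0+1)T\nu^2}{n^2d}\le\frac94(2C_0+1)\,c'^2.$$
This is at most $1/2$ for a small enough $c'$. The regret is therefore $\Omega(\nu T/\sqrt d)=\Omega(d\sqrt T)$. ∎

**Lemma C.2.** In the instances above, (11) implies that $\mathbb E_\omega\mathrm{Reg}(T)\ge\nu T/(1000\sqrt d)$ for some $\omega$.

*Proof.* The noise is centered, so $\mathbb E\,\mathrm{Reg}(T)=\mathbb E\sum_t\mathrm{reg}_t$. Every term is nonnegative, so it suffices to count sphere agents. Let $h_0=\mathbb E\max\{u[1],0\}$. By Lemma A.2, $h_0\ge3/(64\sqrt d)$.

Under the policy $(v,\tau)$, a sphere agent receives $a=\mathbb 1\{\nu\langle u,v\rangle\ge\tau-\delta\}$. By symmetry, $\mathbb E[au]=hv$ for some $h\in[0,h_0]$. Let $\bar v=(h/h_0)v$ and $p=\theta_\omega/\|\theta_\omega\|$. Then $\|\bar v\|\le1$, and $p[i]=\omega[i]/\sqrt{2n}$ for $i\le n$. The expected regret on a sphere agent is
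$$\frac{\nu h_0}{\sqrt2}\big(1-\langle p,\bar v\rangle\big)\ \ge\ \frac{\nu h_0}{2\sqrt2}\|p-\bar v\|^2\ \ge\ \frac{\nu h_0}{4\sqrt2}\cdot\frac1n\sum_{i=1}^n\mathbb 1\{\omega[i]v[i]\le0\}.$$

For every $t$, $i$, and $\omega$,
$$P_\omega\big(\omega[i]v_t[i]\le0\big)+P_{\omega^i}\big(\omega^i[i]v_t[i]\le0\big)\ge1-\mathrm{TV}(P_\omega,P_{\omega^i}).$$
By (11), Pinsker's inequality, and Jensen's inequality, the total variation distance averages at most $1/2$ over $i$. Hence $P_\omega(\omega[i]v_t[i]\le0)$ averages at least $1/4$ over $\omega$ and $i$. Sphere agents arrive with probability $1/2$, so the expected regret averaged over $\omega$ is at least
$$\frac{\nu h_0T}{32\sqrt2}\ge\frac{\nu T}{1000\sqrt d}.\qquad∎$$

**Lemma C.3.** There is an absolute constant $C_0$ with the following property. Let $A$ and $A'$ take values in $[-\nu,\nu]$ with $\nu\le1$, and let $W$ be an independent standard Gaussian. Then
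$$\mathrm{KL}\big(\mathrm{Law}(A+W)\,\|\,\mathrm{Law}(A'+W)\big)\le C_0\big((\mathbb EA-\mathbb EA')^2+\nu^4\big).$$

*Proof.* Let $f_y(a)=e^{ay-a^2/2}$. Relative to the standard Gaussian measure, the two laws have densities $p(y)=\mathbb Ef_y(A)$ and $q(y)=\mathbb Ef_y(A')$. We have $f_y(0)=1$ and $f_y'(0)=y$. For $|a|\le1$,
$$|f_y''(a)|\le(1+|y|)^2e^{|y|}\qquad\text{and}\qquad f_y(a)\ge e^{-|y|-1/2}.$$
Taylor's theorem gives
$$|p(y)-q(y)|\le|y|\,|\mathbb EA-\mathbb EA'|+\nu^2(1+|y|)^2e^{|y|}.$$
The KL divergence is at most the $\chi^2$ divergence, which is
$$\mathbb E\,\frac{(p(W)-q(W))^2}{q(W)}\le2(\mathbb EA-\mathbb EA')^2\,\mathbb E\big[W^2e^{|W|+1/2}\big]+2\nu^4\,\mathbb E\big[(1+|W|)^4e^{3|W|+1/2}\big].$$
Both expectations on the right are finite absolute constants. ∎
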